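# Muon-Related Z-Pole Observables at Two Loops in a Dark Sector Yukawa Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** LEP data on $Z\to\mu^+\mu^-$ constrain dark sectors in which a scalar and a vector-like fermion couple to the muon. These constraints matter at large Yukawa coupling, but they rest on one-loop predictions. We compute the complete two-loop correction of fourth order in that coupling to the $Z\mu^+\mu^-$ vertex. We treat a complex scalar in any electroweak representation and a singlet split into two real fields, and give closed forms for a heavy fermion. In the singlet model, at fixed $g-2$ and an effective coupling of 5, the correction increases the $Z$-pole signal by about 45%. It also produces an upper limit on the fermion mass that is absent at one loop.

## 1 Introduction

A scalar $\Phi$ and a vector-like fermion $\chi$, both odd under a $Z_2$ symmetry, can provide dark matter and shift the muon anomalous magnetic moment. Lourenço, Milagre, Santos and Silva [1] showed that LEP observables restrict two such models, called Model 5 [2] and Model 3 [3]. Their allowed regions extend to a Yukawa coupling $y_\mu=4\pi$ and have no upper limit on the fermion mass. At that coupling the loop expansion parameter equals one.

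Other studies of this vertex also work at one loop [4–7], including a recent one aimed at FCC-ee [8]. Higher orders in the portal coupling have been considered for dark matter annihilation [9]. Two-loop dipole matching is known for vector-like leptons that mix with the muon [10]. It is also known that four-fermion operators feed into $Z$ vertices [11], and that two-loop running can matter for electroweak precision tests [12]. We know of no calculation of the $O(y_\mu^4)$ vertex in these models.

We provide that calculation, including its non-logarithmic terms. It also yields the magnetic moment at the same order, which we need to eliminate the coupling. All results are analytic, and we perform no parameter scan.

Section 2 fixes the observables and Sec. 3 derives the corrections. Section 4 applies them to the two models, and Sec. 5 concludes.

## 2 Observables

The $Z$ couples to the muon with strength $g/c_W$ times $g_L=-\frac12+s_W^2$ and $g_R=s_W^2$, where $s_W^2=0.23148$. We add

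$$\mathcal L=y_\mu\,\bar L\,\Phi\,\chi_R+\text{h.c.},\qquad a\equiv\frac{|y_\mu|^2}{16\pi^2}.\tag{2.1}$$

Here $L$ is the muon doublet, $\chi$ is a Dirac fermion of mass $M$, and $\Phi$ has mass $m$. The group indices are normalized so that a $\chi\Phi$ loop is the unit matrix on $L$. We keep orders $a$ and $a^2$, and neglect gauge, quartic and quark couplings inside loops. Then $\delta g_R=0$.

As in Ref. [1], the ratio $R_{e\mu}=\Gamma(Z\to\mu^+\mu^-)/\Gamma(Z\to e^+e^-)$ is more constraining than the asymmetry $\mathcal A_\mu$. We use the linearization and the $1\sigma$ window of that paper:

$$\delta R_{e\mu}=-4.2619\,\delta g_L,\qquad -0.0020<\delta R_{e\mu}<0.0038 .\tag{2.2}$$

## 3 Radiative corrections

### 3.1 New physics contributions

We work in Euclidean space and write $\hat k=\gamma\cdot k$, $t=k^2$ and $\bar x=1-x$. Feynman parameters run over $[0,1]$ and $t$ over $[0,\infty)$. For each gauge factor, let $V_\mu$ be the gauge field times the generator of $L$, and define

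$$\Pi=p-V,\quad [\Pi_\mu,\Pi_\nu]=iF_{\mu\nu},\quad \mathbb F=\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu},\quad J_\nu=\partial_\mu F_{\mu\nu}.$$

The lepton kinetic operator is $i(\hat\Pi+\Sigma)$. Through dimension six,

$$\Sigma=c_1\hat\Pi+c_3\hat\Pi^3-\tfrac12\xi\,\{\mathbb F,\hat\Pi\}-\rho\,\hat J .\tag{3.1}$$

Once $L$ is normalized, the on-shell gauge coupling is multiplied by $1+\rho q^2$, where $q^2$ is the Minkowski invariant mass. The equation of motion turns the $\xi$ term into an anomalous moment $m_\mu^2\xi$.

**Group factors.** For $X=\chi,\Phi$ of dimension $d_X$, a self-energy of $X$ carries the factor $n_X=d_L/d_X$. Let $\kappa_X$ be the share of the charge carried by $X$, so that $\kappa_\chi+\kappa_\Phi=1$. Let $\omega_X$ be the share carried by the lepton inside a self-energy of $X$. For hypercharge, $\kappa_X=Y_X/Y_L$ and $\omega_X=1$. For $SU(2)$, tracing with the generators gives, in terms of Casimirs,

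$$\kappa_\chi=\frac{C_L+C_\chi-C_\Phi}{2C_L},\qquad \omega_X=\frac{\kappa_X^2C_L}{C_X},$$

with $\omega_X=0$ for a singlet.

**Background-field propagators.** We use the covariant Wigner transform [13]. The *symbol* of a bilocal operator is its Fourier transform in the separation, with the straight Wilson line removed and $F$ evaluated at the midpoint. The symbol of a loop is the convolution of the symbols of its lines.

For operator products, the Baker–Campbell–Hausdorff formula gives, to first order in $F$ and $\partial F$,

$$f\star h=fh+\tfrac i2\big(F_{\mu\nu}\partial^\mu f\,\partial^\nu h+\partial_\mu f\,\partial^\mu h-\partial^\mu f\,\partial_\mu h\big)+\tfrac1{12}\partial_\alpha F_{\mu\nu}\big(\partial^\alpha\partial^\mu f\,\partial^\nu h-\partial^\mu f\,\partial^\alpha\partial^\nu h\big).\tag{3.2}$$

Upper derivatives act on momentum and lower ones on position. Put $B=\frac12\{\hat k,\mathbb F\}$ and $K_\nu=k_\alpha k_\mu\partial_\alpha F_{\mu\nu}$. Using $\hat\Pi^2=\Pi^2+\mathbb F$, we find for unit charge

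$$\begin{aligned}D(\Pi^2)&\to D+\tfrac13D''\,k\!\cdot\! J,\qquad\qquad \tfrac12\{\mathbb F,\hat\Pi\}\to B+\tfrac12\hat J,\\ \hat\Pi f(\hat\Pi^2)&\to\hat kf+f'B+\tfrac23f'\hat J+\tfrac13f''(\hat k\,k\!\cdot\! J+\hat K).\end{aligned}\tag{3.3}$$

Hence a symbol $c_1\hat p+c_3\hat p\,p^2+c_BB+c_J\hat J$ corresponds to

$$\xi=c_3-c_B,\qquad \rho=\tfrac16c_3+\tfrac12c_B-c_J .\tag{3.4}$$

**The outer loop.** We have $\Sigma=|y_\mu|^2\int_kG(k)D(p-k)$, where $\int_k=\int d^4k/(2\pi)^4$ and $G$ is the chiral part of the $\chi$ propagator. Let the symbol of $G$ be $\hat kf+bB$, plus terms with angular average $j\hat J$. Let the scalar symbol be $D+d\,k\cdot J$. Expansion in $p$ gives

$$c_3=\frac a6\int t^3f'D''dt,\quad c_B=-\frac a2\int t^2bD'dt,\quad c_J=a\int t\big(jD-\tfrac14tfd\big)dt.\tag{3.5}$$

If both lines have the form (3.3), with charges $\kappa_\chi$ and $\kappa_\Phi$, integration by parts gives $\xi=a\xi_1$ and $\rho=a\rho_1$, where

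$$\begin{aligned}\xi_1[f,D]&=\tfrac16\int t^3(\kappa_\Phi f'D''-\kappa_\chi f''D')\,dt,\\ \rho_1[f,D]&=\tfrac1{36}\int\big[\kappa_\Phi(t^3f)'D''-\kappa_\chi f'(12tD+3t^2D'-t^3D'')\big]dt.\end{aligned}\tag{3.6}$$

From now on $f_0=1/(t+M^2)$ and $D=1/(t+m^2)$. For these we recover the one-loop functions of Ref. [5]:

$$\xi_1=\int dx\,\frac{\kappa_\chi x^2\bar x-\kappa_\Phi x\bar x^2}{xM^2+\bar xm^2},\qquad \rho_1=\int dx\,\frac{\kappa_\chi x^2(3-x)+\kappa_\Phi\bar x^3}{6(xM^2+\bar xm^2)}.\tag{3.7}$$

### 3.2 Self-energy insertions

For a complex scalar, conservation of $\Phi$ number forbids a one-loop correction to the Yukawa vertex. The only two-loop diagrams are then self-energy insertions in the $\chi$ and $\Phi$ lines, with the gauge boson attached anywhere. We use pole masses and the $\overline{\rm MS}$ coupling at a scale $\mu_0$. After the subloop is subtracted, the outer integral converges in four dimensions.

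The internal lepton causes an infrared logarithm. We regulate it with a mass $\lambda$ in its denominator, where $|q^2|\ll\lambda^2\ll M^2$. At leading power, the regulator matters only at soft lepton momentum. There the rest of the diagram is a constant four-lepton vertex and the lepton loop is an ordinary vacuum polarization. The massless result therefore follows from $\ln\lambda^2\to6\int x\bar x\ln(-x\bar xq^2)\,dx$, that is,

$$\ln\frac{M^2}{\lambda^2}\to L_q\equiv\ln\frac{M^2}{-q^2}+\frac53 .\tag{3.8}$$

**The fermion line.** Write $\kappa=\kappa_\chi$, $\omega=\omega_\chi$ and $\Delta=x\lambda^2+\bar xm^2+x\bar xt$. Convoluting the symbols (3.3) with Schwinger parameters gives

$$\begin{aligned}\frac{\Sigma_\chi}{n_\chi a}=\int dx\Big\{&\bar x\hat k\ln\frac{\mu_0^2}{\Delta}-\frac{\omega x\bar x}{\Delta}B+\frac{2\omega(x^2-2x)-(\kappa-\omega)\bar x^2}{6\Delta}\hat J\\&+\frac{\omega x^2\bar x^2(\hat k\,k\!\cdot\!J+\hat K)+(\kappa-\omega)x\bar x^3\,\hat k\,k\!\cdot\!J}{3\Delta^2}\Big\}.\end{aligned}\tag{3.9}$$

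Call the first term $\hat k\sigma(t)$. We subtract the symbol of $\hat\Pi\sigma(\hat\Pi^2)$ with charge $\kappa$. In $\delta G=-G\Sigma_\chi G$, that piece and the mass counterterm only change $f_0$, by

$$\delta f=-\big[t\sigma(t)+M^2\,{\rm Re}\,\sigma(-M^2)\big]f_0^2 .$$

The remainder is $n_\chi a\,(UB+W_0\hat J+W_1\hat k\,k\cdot J+W_2\hat K)$. To insert it we use $\hat kB\hat k=tB$, $\hat k\hat K\hat k=-t\hat K$ and the angular average $\hat k\hat J\hat k\to-\frac12t\hat J$. The position derivatives in (3.2), acting on $UB$, add $\frac12tU\hat J$.

Thus $\delta b=-n_\chi a\,tf_0^2U$ and $\delta j=-n_\chi a\,f_0^2X$, with $X=\frac t2(U-W_0)+\frac{t^2}4(W_1-W_2)$. Explicitly,

$$U=\int dx\,\frac{x\bar x(\kappa\bar x-\omega)}{\Delta},\quad X=\int \frac{dx}{12}\Big[t\,\frac{\kappa\bar x^2(1+2x)+\omega(3x^2-1)}{\Delta}+t^2\,\frac{(\kappa-\omega)x\bar x^3}{\Delta^2}\Big].\tag{3.10}$$

**The scalar line.** Put $\tilde\Delta=x\lambda^2+\bar xM^2+x\bar xt$. Up to a constant, the vacuum self-energy is $E(t)=n_\Phi a(t+M^2)\int dx\ln(\mu_0^2/\tilde\Delta)$. It gives

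$$\delta D=-\big[E(t)-{\rm Re}\,E(-m^2)\big]D^2 .$$

The $B$ terms drop out of the closed loop, which has only one external momentum. A unit charge on the lepton line contributes to the coefficient of $k\cdot J$ the amount

$$\tfrac23n_\Phi a\int dx\,x^2\big[(3x-4)/\tilde\Delta+x\bar x^2t/\tilde\Delta^2\big].$$

The $\chi$ line gives the same with $x\leftrightarrow\bar x$ in the numerators. We subtract $\kappa_\Phi E''/3$, where $E''=2n_\Phi a\int dx\,x^2\bar x^2(x\bar xt/\tilde\Delta^2-4/\tilde\Delta)$. This leaves $\delta d=-n_\Phi aD^2Y$, with

$$Y=\frac23\int dx\Big\{\omega_\Phi x^3\Big[\frac{4x-5}{\tilde\Delta}+\frac{x\bar x^2t}{\tilde\Delta^2}\Big]+(\kappa_\Phi-\omega_\Phi)\bar x^3\Big[\frac{4\bar x-5}{\tilde\Delta}+\frac{\bar xx^2t}{\tilde\Delta^2}\Big]\Big\}.\tag{3.11}$$

For a neutral scalar, $M^2Y(0)=1+\frac23\ln(\lambda^2/M^2)$, the familiar charge-radius function [14].

**The sum.** Normalizing $L$ supplies a factor $1-c_1$, with $c_1=a\int dx\,\bar x\ln[\mu_0^2/(xM^2+\bar xm^2)]$. Equations (3.4) and (3.5) now give

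$$\boxed{\begin{aligned}\rho={}&a(1-c_1)\rho_1[f_0,D]+a\rho_1[\delta f,D]+a\rho_1[f_0,\delta D]\\&+n_\chi a^2\!\int tf_0^2\big(DX+\tfrac14t^2D'U\big)dt-\tfrac14n_\Phi a^2\!\int t^2f_0D^2Y\,dt,\end{aligned}}\tag{3.12}$$

$$\xi=a(1-c_1)\xi_1[f_0,D]+a\xi_1[\delta f,D]+a\xi_1[f_0,\delta D]-\tfrac12n_\chi a^2\!\int t^3f_0^2D'U\,dt .\tag{3.13}$$

These hold for any ratio $m/M$, at leading power in $q^2/M^2$. For a scalar with gauge charges they also assume $|q^2|\ll4m^2$. Section 4.2 removes that assumption for Model 3.

### 3.3 A split singlet

Let $\Phi=(S+iA)/\sqrt2$ be a gauge singlet with $m_S\ne m_A$. Then $\langle\Phi\Phi^\dagger\rangle=D_+$ and $\langle\Phi\Phi\rangle=D_-$, where $D_\pm=\frac12(D_S\pm D_A)$. Equations (3.12) and (3.13) change in three ways:

- $D$, $\delta D$, $c_1$, $\sigma$, $U$ and $X$ are each averaged over $S$ and $A$.
- In the $Y$ term, $D^2$ becomes $D_+^2-D_-^2=D_SD_A$, because $k\cdot J$ is odd in $k$.
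- A crossed diagram appears, in which $G_0$ is the massless lepton propagator:

$$\Sigma_c=-|y_\mu|^4\int_k\int_lD_-(k)D_-(l)\,G(\Pi-k)\,G_0(\Pi-k-l)\,G(\Pi-l).\tag{3.14}$$

It is ultraviolet finite. To evaluate it, take lepton momenta $p,p'$ with $p^2=p'^2=0$. Put $q=p'-p$, call its Euclidean square $Q^2$, and choose a polarization with $\epsilon\cdot q=0$. We drop $\hat p'$ on the far left. The vertex implied by (3.1) is then

$$-c_1\hat\epsilon-\xi\,(\epsilon\cdot p)\,\hat p+\rho\,Q^2\hat\epsilon .$$

Join each $\chi$ propagator to the scalar with the same loop momentum. Use Feynman parameter $x$ and Schwinger parameter $\alpha=u\tau$ for the $l$ pair. Use $z$ and $\beta=v\tau$ for the $k$ pair, with $v=1-u$. For scalars $i,j\in\{S,A\}$ define

$$\Delta_x=xM^2+\bar xm_i^2,\quad\Delta_z=zM^2+\bar zm_j^2,\quad\Lambda=u\Delta_x+v\Delta_z .$$

We suppress the common factor $-a^2$ until Eq. (3.19).

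**Boson on a $\chi$ line.** Split that line's parameter as $x=x_1+x_2$, with $x_1$ on the $p'$ side. The $k$ loop is proportional to the unit Dirac matrix and equals

$$\frac1{16\pi^2}\int dz\int_0^\infty\frac{d\beta}{\beta^2}e^{-\beta\Delta_z}\int_0^\beta d\gamma\,e^{-\gamma(P-l)^2},\qquad P=(\bar z-x_1)p'-x_2p .$$

Put $\theta=\gamma/(\alpha+\gamma)\in(0,v)$ and $\eta=x\bar\theta+\bar z\theta$. The $l$ integral leaves the measure $(u/v^2)\,d\tau\,du\,d\theta\,dx_1dx_2\,dz$ and the exponent $-\tau\Lambda-\alpha x_2(x_1\bar\theta+\bar z\theta)Q^2$. The numerator is

$$-x_2\bar\theta\big[2(1-\eta)(\epsilon\cdot p)\hat p-(x_1\bar\theta+\bar z\theta)Q^2\hat\epsilon\big]-(\bar\theta/\alpha+M^2)\hat\epsilon .\tag{3.15}$$

The mirror diagram has the same $Q^2$ term. Its $\xi$ term is the coefficient of $(\epsilon\cdot p)\hat p'$ in the present diagram, with $\hat p$ dropped on the far right instead. The $k$ pair then has an extra numerator $\bar z\hat p'$, and the coefficient is

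$$-2(x_1\bar\theta+\bar z\theta)(1-\eta)+2\bar z(v-\theta)\Big[\frac{1-\eta+(x_2-2x_1)\bar\theta-2\bar z\theta}{u}+x_2\tau M^2\Big].\tag{3.16}$$

**Boson on the lepton line.** Join the two lepton propagators with Feynman parameter $w$ and Schwinger parameter $c$. Put

$$P_1=w-z,\quad P_2=\bar w-x,\quad P_0=P_1+P_2,\quad r=P_1p'+P_2p-k-l .$$

The weight is $\exp[-\tau\Lambda-\beta k^2-\alpha l^2-c(r^2+w\bar wQ^2+\lambda^2)]$. The numerator is $\hat k[(\hat r+\bar w\hat q)\hat\epsilon(\hat r-w\hat q)-\lambda^2\hat\epsilon](\hat l-\bar x\hat p)$.

Let $s=\alpha\beta/(\alpha\beta+\tau c)$. The Gaussian integrals leave the measure $e^{-\tau\Lambda-c\lambda^2}d\tau\,du\,ds\,dw\,dx\,dz$ and the coefficients

$$(\epsilon\cdot p)\hat p:\quad 2uv\bar s^2P_0(3w-P_2)+2u\bar x\bar s\,(2sP_1+\bar sP_2+sP_0-2w),\tag{3.17}$$

$$Q^2\hat\epsilon:\quad uv\bar s^2\Big[2(6s-1)P_1P_2+3wP_1+3\bar wP_2+w\bar w\Big(\frac{2+c\lambda^2}s-6\Big)\Big].\tag{3.18}$$

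**The sum.** The integrals over $\theta$, $x_1$, $s$, $w$ and $\tau$ are elementary. With signs $e_S=1$ and $e_A=-1$,

$$\rho_c=-\frac{a^2}4\sum_{ij}e_ie_j\!\int\! dx\,dz\,du\;I_\rho,\qquad \xi_c=\frac{a^2}4\sum_{ij}e_ie_j\!\int\! dx\,dz\,du\;I_\xi,\tag{3.19}$$

where

$$\begin{aligned}I_\rho={}&\frac{uv}{3\Lambda}\Big[\ln\frac{\Lambda}{uv\lambda^2}+xz-2x-2z+\frac16\Big]+\frac{2ux^2}{3\Lambda}\Big[x\Big(\frac1v-1+\frac v3\Big)+\bar z\Big(\frac32-v\Big)\Big]\\&+\frac{u^2x^2M^2}{3\Lambda^2}\Big[x\Big(\frac1v-\frac12\Big)+\frac32\bar z\Big],\\[4pt] I_\xi={}&\frac{\frac23uv(1-x-z)(1+x)-u\bar x(x+z)}{\Lambda}+\frac{x\bar z}{\Lambda}\Big[1-\frac{3x}2+v\Big(\frac x2-\bar z\Big)\Big]\\&-\frac{2ux}{\Lambda}\Big[x\bar x\Big(\frac1v-1+\frac v3\Big)+(xz+\bar x\bar z)\Big(\frac12-\frac v3\Big)+\frac{vz\bar z}3\Big]+\frac{ux^2\bar zM^2}{2\Lambda^2}.\end{aligned}$$

The poles at $v=0$ cancel in the sum over $j$.

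Two checks are available. The zero-momentum terms of the three vertex diagrams reproduce the derivative of the self-energy, as the Ward identity requires. Also, the $L_q$ terms of the crossed and fermion-line diagrams combine into $\frac16a^2L_q\int t^2f_0^2D_SD_A\,dt$, which is proportional to the four-lepton box.

### 3.4 A heavy fermion

Large couplings are allowed only at large $M$, so the limit $m\ll M$ is the most relevant. Set $\mu_0=M=1$, $L_\Phi=\ln(M^2/m^2)$ and $\zeta=\pi^2/6$. The terms of (3.12) and (3.13) simplify as follows.

1. The constants $c_1=\frac34a$, ${\rm Re}\,\sigma(-1)=n_\chi a$ and $E'(0)=\frac12n_\Phi a$ rescale the one-loop result. They define a scale-independent effective coupling
$$a_*=a\big[1-a\big(\tfrac34+n_\chi+\tfrac12n_\Phi\big)\big].$$

2. The rest of $\delta f$ is $\frac12n_\chi a\,t\ln t/(1+t)^2$. It contributes nothing, because it vanishes at both ends and $\int dt\ln t/(1+t)^2=0$.

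3. The rest of $\delta D$ is $n_\Phi a\int_1^\infty ds\,(s-1)^2/[s^3(s+t)]$. In (3.7) it replaces $1/(x+\bar xm^2)$ by $n_\Phi a\sum_{n\ge0}x^n/(n+3)$. The moments of this series with $1,x,x^2,x^3$ are $\frac34,\ \frac12,\ \zeta-\frac54,\ \frac13$.

4. Equation (3.10) gives $U=(\frac12\kappa-\omega)/t$ and
$$X=\tfrac\omega6\ln\tfrac t{\lambda^2}+\tfrac{\kappa-\omega}6\ln\tfrac t{m^2}-\tfrac\kappa6-\tfrac\omega{12}.$$

5. Using $\int dt\,f_0/(1+xt)=-\ln x/\bar x$ and its $x$ derivative,
$$\int f_0Y\,dt=\tfrac23\omega_\Phi\big(3\zeta-\tfrac{21}4-L_q\big)-\tfrac56(\kappa_\Phi-\omega_\Phi).$$

Adding these, we obtain for any representations

$$\boxed{\begin{aligned}M^2\rho={}&a_*\Big[\frac7{36}\kappa_\chi+\kappa_\Phi\Big(\frac{L_\Phi}6-\frac{11}{36}\Big)\Big]+n_\chi a_*^2\Big[\omega_\chi\frac{L_q+1}6+(\kappa_\chi-\omega_\chi)\frac{L_\Phi}6-\frac7{24}\kappa_\chi\Big]\\&+n_\Phi a_*^2\Big[\frac\zeta2-\frac{49\kappa_\chi+43\kappa_\Phi}{72}+\omega_\Phi\frac{L_q+4-3\zeta}6\Big],\end{aligned}}\tag{3.20}$$

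$$M^2\xi=a_*\Big(\frac{\kappa_\chi}6-\frac{\kappa_\Phi}3\Big)+n_\chi a_*^2\Big(\frac{\kappa_\chi}4-\frac{\omega_\chi}2\Big)+n_\Phi a_*^2\Big[\kappa_\chi\Big(\zeta-\frac{19}{12}\Big)+\kappa_\Phi\Big(2\zeta-\frac{10}3\Big)\Big].\tag{3.21}$$

### 3.5 Connection with experiment

Let subscripts $W$ and $B$ denote $SU(2)$ and hypercharge. The tree-level $Z$ coupling is $c_W^2T_3-s_W^2Y_L$, so

$$\delta g_L=\tfrac12m_Z^2\,{\rm Re}\big(s_W^2\rho_B-c_W^2\rho_W\big),\qquad \Delta a_\mu=\tfrac12m_\mu^2(\xi_W+\xi_B).\tag{3.22}$$

From here on $L_q=\ln(M^2/m_Z^2)+\frac53$. The same coefficients give the shift $\frac12m_Z^2(c_W^2\rho_W+s_W^2\rho_B)$ of the $Z\nu_\mu\bar\nu_\mu$ coupling. They also give the relative shift $m_W^2\rho_W$ of the on-shell $W\mu\nu$ coupling.

The four-lepton box behind $L_q$ can be tested directly. Its neutrino–muon part is [5]

$$\mathcal L=-\frac{|y_\mu|^4\,\mathcal B}{64\pi^2}(\bar\nu_L\gamma^\alpha\nu_L)(\bar\mu_L\gamma_\alpha\mu_L),\qquad\mathcal B=\int t^2f_0^2D_1D_2\,dt .$$

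Here $D_1D_2=D_SD_A$ in Model 5. In Model 3 it is $D_\phi D_+$, where $\phi$ is the charged scalar.

Neutrino trident production scales as $C_V^2+C_A^2$, with $C_V=\frac12+2s_W^2$ and $C_A=\frac12$ in the Standard Model [15]. The box raises both coefficients by $|y_\mu|^4\mathcal B/(128\sqrt2\pi^2G_F)$. The CCFR result $\sigma/\sigma_{\rm SM}=0.82\pm0.28$ limits this shift to $0.14$ at $2\sigma$. At leading order, therefore,

$$|y_\mu|^4\,\mathcal B<2.9\times10^{-3}\ {\rm GeV}^{-2}.\tag{3.23}$$

## 4 Results

The two models have the following group factors.

| | $\chi$ | $\Phi$ | $n_\chi,n_\Phi$ | $SU(2)$: $\kappa_\chi,\omega_\chi,\omega_\Phi$ | $U(1)$: $\kappa_\chi$ |
|---|---|---|---|---|---|
| Model 5 | $\mathbf 2_{-1/2}$ | $\mathbf 1_0$ | 1, 2 | 1, 1, 0 | 1 |
| Model 3 | $\mathbf 1_{-1}$ | $\mathbf 2_{1/2}$ | 2, 1 | 0, 0, 1 | 2 |

### 4.1 Model 5

Equations (3.12) and (3.19), with the rules of Sec. 3.3, give the two-loop vertex for arbitrary $m_S$ and $m_A$. We evaluate the two extreme spectra.

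**Both scalars light.** The crossed diagram is power suppressed, and $a_*=a(1-\frac{11}4a)$. Equations (3.20)–(3.22) give

$$\delta g_L=\frac{m_Z^2}{M^2}\Big\{\frac7{36}g_La_*+a_*^2\Big[\frac{4s_W^2-1}{12}L_q+g_L\Big(\zeta-\frac{107}{72}\Big)+\frac{s_W^2}6(4-3\zeta)\Big]\Big\},\tag{4.1}$$

$$\Delta a_\mu=\frac{m_\mu^2}{M^2}\Big[\frac{a_*}6+a_*^2\Big(2\zeta-\frac{41}{12}\Big)\Big].\tag{4.2}$$

The logarithm in (4.1) nearly cancels, because $s_W^2\simeq\frac14$. A renormalization-group estimate would thus miss most of the correction.

In terms of the $\overline{\rm MS}$ coupling, $\Delta a_\mu\propto a(1-3.51a)$. The two orders cancel at $|y_\mu|=6.7$, so one-loop predictions cannot be trusted in the upper half of the range scanned in Ref. [1].

**One real scalar, $m_S\ll M\ll m_A$.** Put $a_S=a/2$, $L_A=\ln(m_A^2/M^2)$ and $M=1$. In (3.19), the $SS$ term has $\Lambda=ux+vz$. The field $A$ survives only through the $1/v$ poles. For these, direct integration gives

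$$\int dz\,dv\,\frac uv\Big(\frac1{\Lambda_{SS}}-\frac1{\Lambda_{SA}}\Big)=\frac{L_A}x-\int\frac{dz\,dv}{\Lambda_{SS}} .$$

The $1/\Lambda^2$ terms follow from $u/\Lambda^2=-\partial_x\Lambda^{-1}$. By homogeneity,

$$(n+n'+1)\int dx\,dz\,\frac{x^nz^{n'}}{ux+vz}=\int\frac{z^{n'}dz}{u+vz}+\int\frac{x^ndx}{ux+v}.$$

All rational terms then reduce to

$$\int \frac{v^n\bar z^{n'}\,dv\,dz}{1-v\bar z}=\sum_{h\ge1}\frac1{(h+n)(h+n')}.$$

The logarithmic term follows by expanding $\int(uv/\Lambda)^{1-\varepsilon}$ in $\varepsilon$, which gives $\int(uv/\Lambda)\ln(\Lambda/uv)=\frac74-\zeta$. In the order written, the terms of $I_\rho$ and $I_\xi$ integrate to

$$I_\rho:\quad \tfrac16L_q+\tfrac19\zeta-\tfrac13,\qquad\tfrac29L_A+\tfrac79-\tfrac23\zeta,\qquad\tfrac16L_A+\tfrac16\zeta-\tfrac13;$$

$$I_\xi:\quad \tfrac49\zeta-\tfrac{23}{18},\qquad-\tfrac18,\qquad-\tfrac13L_A+\tfrac{77}{72}-\tfrac49\zeta,\qquad\tfrac13\zeta-\tfrac13 .$$

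Therefore

$$\rho_c=-a_S^2\big[\tfrac7{18}(L_A-\zeta)+\tfrac16L_q+\tfrac19\big],\qquad\xi_c=-a_S^2\big[\tfrac13(L_A-\zeta)+\tfrac23\big].$$

In both, $L_A$ multiplies $-2a_S$ times the one-loop result. This is the vertex renormalization of a real-scalar Yukawa coupling, which provides a further check.

The other diagrams follow from Sec. 3.4 with $a\to a_S$ and $n_\Phi\to4$, omitting the $Y$ term. The field $A$ also adds $a_S(\frac14-\frac12L_A)$ to each of $c_1$ and $\sigma$. With $a_*=a_S[1-a_S(\frac{17}4+L_A)]$, the logarithm $L_q$ cancels and

$$\delta g_L=g_L\frac{m_Z^2}{M^2}\Big[\frac{7a_*}{36}+a_*^2\Big(\frac{43}{18}\zeta-\frac{71}{24}\Big)\Big],\qquad\Delta a_\mu=\frac{m_\mu^2}{M^2}\Big[\frac{a_*}6+a_*^2\Big(\frac{13}3\zeta-\frac{29}4\Big)\Big].\tag{4.3}$$

For $a_*=0.057$ (a real-scalar coupling of 3) and $M=1$ TeV, the two-loop term is 28% of the one-loop term. It shifts $R_{e\mu}$ by $3\times10^{-5}$, above the precision of order $10^{-5}$ expected at FCC-ee [8].

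**Constraints.** Eliminating the coupling gives a relation between observables that does not depend on the scheme:

$$\boxed{\delta R_{e\mu}=9.94\times10^5\,\Delta a_\mu\Big[1+k\,\frac{6M^2\Delta a_\mu}{m_\mu^2}\Big]},\qquad k=\begin{cases}2.47+0.118\ln(M^2/m_Z^2),&S,A\text{ light},\\5.73,&A\text{ heavy}.\end{cases}\tag{4.4}$$

For comparison with Ref. [1], take the 2023 central value $\Delta a_\mu=2.49\times10^{-9}$ [16]. At one loop, $\delta R_{e\mu}=0.0025$ for every large $M$, which satisfies (2.2). At two loops, (2.2) requires the bracket to be below $1.53$, so

$$M\lesssim380\ {\rm GeV}\quad(S,A\text{ light}),\qquad M\lesssim265\ {\rm GeV}\quad(A\text{ heavy}).\tag{4.5}$$

In both cases the effective $|y_\mu|$ is at most about 5.5.

These limits come from a truncated series and a $1\sigma$ criterion. Writing the bracket as $1/(1-ka_*)$ moves them to 310 and 210 GeV, which indicates the uncertainty. For smaller $\Delta a_\mu$, such as the current $38(63)\times10^{-11}$ [17], the limits leave the perturbative range. Equation (4.4) itself holds whenever $ka_*$ is small.

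The bound (3.23) does not use $g-2$. The integral $\mathcal B$ decreases with each mass. The ranges $M,m_A\le1$ TeV and $m_S\le410$ GeV of Ref. [1] thus imply $\mathcal B\ge4.45\times10^{-7}\,{\rm GeV}^{-2}$. At leading order this gives $|y_\mu|<9.0$ in place of $4\pi$.

### 4.2 Model 3

Here $S$, $A$ and $\phi$ are split and have masses comparable to $m_Z$. We keep this dependence exactly at leading power in $1/M^2$.

After $\chi$ is integrated out, each diagram at this order contains one dimension-six operator and at most one light loop. Operators with one insertion of the scalar mass matrix vanish by the lepton equation of motion. Modulo that equation, the operators with two leptons and two scalars are products of currents.

The scalar masses therefore enter only through the two-point function of the scalar current, which is the origin of $L_\Phi$ in (3.20). For a loop with masses $m_1,m_2$, the term $\frac16m_Z^2L_\Phi$ is replaced by

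$$\mathcal P_{12}=\int dx\,\Delta_{12}\ln\frac{\Delta_{12}}{M^2}-\frac12\sum_{i=1,2}m_i^2\ln\frac{m_i^2}{M^2}+\frac{m_Z^2}6,\qquad \Delta_{12}=xm_1^2+\bar xm_2^2-x\bar xm_Z^2 .$$

This is the usual scalar vacuum polarization. Its constant is fixed by matching to (3.20) for $m_1=m_2\gg m_Z$.

The outer scalar attached to a muon is neutral and contributes $-\frac12a_*\mathcal P_{SA}$. The scalar inside the $\chi$ self-energy runs over the whole antidoublet and contributes $-a_*^2[(\frac12-s_W^2)\mathcal P_{\phi\phi}-\frac12\mathcal P_{SA}]$. Adding the other terms of (3.20), with $a_*=a(1-\frac{13}4a)$, we find

$$\boxed{\begin{aligned}M^2\delta g_L={}&a_*\Big[\Big(\frac{11}{72}+\frac7{36}s_W^2\Big)m_Z^2-\frac12\mathcal P_{SA}\Big]\\&+a_*^2\Big[\frac12\mathcal P_{SA}+g_L\mathcal P_{\phi\phi}+\Big(\frac{4s_W^2-1}{12}L_q-\frac5{144}-\frac{31}{72}s_W^2\Big)m_Z^2\Big].\end{aligned}}\tag{4.6}$$

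The magnetic moment is $\Delta a_\mu=\frac{m_\mu^2}{6M^2}a_*\big[1+(\pi^2-\frac{19}2)a_*\big]$.

The one-loop term in (4.6) changes sign as the $S$–$A$ splitting grows. Near its zero, a one-loop analysis allows any coupling. The two-loop term does not share this zero in general, because it depends on the charged scalar mass. On the one-loop zero,

$$\delta g_L=a_*^2\frac{m_Z^2}{M^2}\Big[g_L\Big(\frac{\mathcal P_{\phi\phi}}{m_Z^2}-\frac{17}{72}\Big)+\frac{4s_W^2-1}{12}L_q\Big].$$

For $M=600$ GeV and $m_\phi=100$ GeV this gives $\delta R_{e\mu}=0.013\,a_*^2$.

Reference [1] found all scalar masses to be at most 265 GeV. With $M\le1$ TeV, this implies $\mathcal B\ge7.7\times10^{-7}\,{\rm GeV}^{-2}$. Equation (3.23) then gives $|y_\mu|<7.9$ at leading order.

The vertex formulas apply unchanged to a portal coupled to the tau, up to corrections of order $m_\tau^2/m_Z^2$.

## 5 Conclusions

We have extended the prediction for $Z\to\mu^+\mu^-$ in scalar–fermion dark sectors from order $y_\mu^2$ to order $y_\mu^4$. Equation (3.12) covers a complex scalar in any representation with any mass ratio. Equation (3.19) completes the result for a split singlet. The closed forms (4.1), (4.3) and (4.6) cover the heavy-fermion regions of both models of Ref. [1].

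In Model 5 the correction raises the $Z$-pole signal at fixed $g-2$ and makes it grow with the fermion mass. In Model 3 it lifts the one-loop blind direction. At the same order, trident data bound the coupling in both models.

Two-loop terms involving gauge, quartic or quark couplings are not included. The split doublet of Model 3 is treated only at leading power in $1/M^2$. The numerical limits lie at couplings where higher orders may be sizable, so they are fixed-order estimates and not strict exclusions.
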